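\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\alo}{\underline{\alpha}}
\newcommand{\ahi}{\overline{\alpha}}
\newcommand{\lbar}{\bar{\ell}}
\newcommand{\Wall}{\overline{W}}

\title{How Much Information Can a Decentralised Market Use?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller visits $n$ privately informed buyers in random order until one agrees to trade. For finitely many signals and symmetric play, Akkar (2025) shows that surplus tends to its full-information level if likelihood ratios are unbounded from above, and to its no-information level if they are not. I drop both restrictions. For an arbitrary signal distribution, the upper limit of the best symmetric equilibrium surplus is the larger of the no-information level and a share $1-\alpha$ of the full-information level. Here $\alpha\in[0,1]$ is the lower limit of the hazard ratio at the most favourable signals. Every share occurs, and Gaussian signals, though unbounded, lead to the no-information level. Asymmetric equilibria do no better unless likelihood ratios are bounded and the prior is unfavourable to trade; for that case I find the sharp bound. The hazard ratio also gives a necessary and sufficient condition for one experiment to outperform another in every market, whichever symmetric equilibria are played.
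\end{abstract}

\section{Introduction}

This paper determines how much surplus a large decentralised market generates when nothing is assumed about the distribution of buyers' signals. The market is that of Akkar (2025). A seller takes an asset to $n$ buyers, one at a time, and stops at the first who agrees to pay his reservation value. The asset is worth buying only if its quality is High. Buyers have conditionally IID signals about quality, and none of them sees how often the seller has been turned down. I take up the two questions of that paper:
\begin{enumerate}[itemsep=-2pt]
\item What happens to surplus as buyers become numerous?
\item Which improvements in buyers' information raise surplus?
\end{enumerate}

Akkar studies finite experiments and symmetric equilibria, and answers the first question with a dichotomy. If likelihood ratios are unbounded from above, surplus in the best equilibrium tends to the full-information benchmark $\Pi^f$. If they are bounded, it tends to the no-information benchmark $\Pi^\emptyset$. A finite experiment, however, is unbounded only if one of its signals reveals High quality outright. The theorem therefore does not cover signals that can be arbitrarily convincing without being conclusive, such as Gaussian ones.

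Theorem \ref{thm:large} covers every experiment. Given an acceptance rule, divide the likelihood ratio of the marginal accepted signal by the likelihood ratio of an acceptance. The quotient is the \emph{hazard ratio}. If it tends to $\alpha$ as the rule becomes ever more demanding, surplus in the best symmetric equilibrium tends to
\[
\max\{\Pi^\emptyset,\ (1-\alpha)\,\Pi^f\}.
\]
Finite experiments have $\alpha=0$ or $\alpha=1$, which explains the dichotomy. Unbounded experiments take every value in $[0,1]$, and Gaussian signals have $\alpha=1$. The theorem does not assume that $\alpha$ exists: it gives the upper limit of surplus in all cases, and says exactly when surplus converges.

The formula comes from a buyer's break-even condition. She earns nothing on her marginal signal, so her profit depends on how much better her other accepted signals are. As buyers become numerous, adverse selection raises her cutoff. If the signals above a high cutoff are typically close to it in likelihood ratio, then nearly all of her trades are marginal. Losses on Low quality assets then cancel the gains on High quality ones, however high the cutoff is.

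Asymmetric equilibria obey the same formula with one exception, which Theorem \ref{thm:asym} treats. When likelihood ratios are bounded and the prior is unfavourable to trade, a few active buyers can create enough adverse selection to keep all others out. For every finite experiment in this case that makes trade worthwhile at all, the best equilibrium surplus eventually \emph{rises} with $n$, to a limit strictly above $\Pi^\emptyset$. I find the largest possible value of this limit. It is always below $\Pi^f/2$.

Theorem \ref{thm:order} turns to the second question. Akkar signs the effect of a local spread of one signal, for a fixed market and a fixed rule for selecting equilibria. I compare two arbitrary experiments. One yields weakly more surplus than the other in every market, whichever symmetric equilibria are played, if and only if a weakly decreasing function separates their hazard ratios.

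Finally, I show that unboundedness is exactly the condition under which a regulator can approach $\Pi^f$ by coarsening buyers' information. With Gaussian signals, coarsening takes a large market from the lower benchmark to the upper one.

\subsection*{Contribution}

Relative to Akkar's Theorem 1, I remove the finiteness of the experiment and the symmetry of the equilibrium. Removing either one changes the answer. I also extend the monotonicity statements of that theorem as far as Proposition \ref{prop:direction}, and show by example that they fail for general experiments. Relative to Akkar's Theorems 2 and 3, I give a necessary and sufficient condition that needs no knowledge of equilibrium strategies.

Two questions remain open. In the exceptional case of Theorem \ref{thm:asym}, I give the sharp bound over all experiments, but no formula for each experiment. And if one compares only the \emph{best} equilibria under two experiments, the condition of Theorem \ref{thm:order} is sufficient, but I show it to be necessary only when the better experiment has a weakly decreasing hazard ratio.

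\subsection*{Literature Review}

The model, the two benchmarks, and the ranking of symmetric equilibria by selectivity are from Akkar (2025), who builds on Zhu (2012). Wilson (1977) and Milgrom (1979) show that a large common value auction reveals the value when signals are unbounded.

The idea that sequential contact calls for a stronger tail condition than an auction does is due to Lauermann and Wolinsky (2016). They study how informative the price is when search costs vanish, in a bargaining model where trade always takes place. Here the price is fixed, search is free, and the issue is whether the right assets trade. Axelson and Makarov (2026) study sequential credit markets, and find overinvestment and rents that survive as investors become numerous. Cavounidis (2022) shows that adverse selection caps the number of appraisers who can profit when costly information is indivisible. The equilibria behind Theorem \ref{thm:asym} feature a similar cap, with free information.

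Herrera and H\"orner (2013) show that the monotonicity of the hazard ratio governs cascades in social learning. I take the term from them. Di Tillio, Ottaviani and S\o rensen (2021, 2026) characterise when the highest of $n$ signals becomes more informative with $n$, and their condition is one step in the proof of Proposition \ref{prop:direction}. The potential function in the proof of Theorem \ref{thm:asym} is that of Hart and Mas-Colell (1989), used to find equilibria as in Monderer and Shapley (1996).

Section \ref{sec:model} sets out the model and Section \ref{sec:eq} describes its equilibria. Section \ref{sec:more} contains Theorems \ref{thm:large} and \ref{thm:asym}, and Section \ref{sec:better} contains Theorem \ref{thm:order}. Section \ref{sec:reg} considers the regulator. Examples are in Section \ref{sec:examples}, and proofs not given in the text are in Section \ref{sec:proofs}.

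\section{Model}\label{sec:model}

An asset has quality $\theta\in\{H,L\}$, with prior probability $\rho\in(0,1)$ of $H$. A buyer values it at $1$ if $\theta=H$ and at $0$ if $\theta=L$. Its seller (he) approaches $n$ buyers (she) in uniformly random order, and sells at the price $c\in(0,1)$ to the first who accepts. Buyers do not observe the order.

Each buyer privately observes the outcome of an experiment $\E=(\mathbf S,P_L,P_H)$, where $P_L$ and $P_H$ are arbitrary probability measures on a measurable space $\mathbf S$. Given $\theta$, outcomes are IID with law $P_\theta$. Let $\Lambda=dP_H/dP_L\in[0,\infty]$ be the likelihood ratio, and let $\lbar\in[1,\infty]$ be its essential supremum under $P_H$. I call $\E$ \emph{bounded} if $\lbar<\infty$, and \emph{unbounded} otherwise.

A strategy is a measurable map from signals to acceptance probabilities. An \emph{equilibrium} is any Bayesian Nash equilibrium, symmetric or not.

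Total surplus $\Pi$ is the sum of buyers' expected payoffs. It equals $\Pi^f=\rho(1-c)$ under full information and $\Pi^\emptyset=\max\{0,\rho-c\}$ under no information. I work with the share $W=\Pi/\Pi^f$. Then $\rho$ and $c$ matter only through
\[
\kappa:=\frac{(1-\rho)\,c}{\rho\,(1-c)}\in(0,\infty).
\]
The two benchmarks become $1$ and $\max\{0,1-\kappa\}$, and $\kappa>1$ if and only if $\rho<c$.

\section{Equilibria, Hazard Ratios, and Total Surplus}\label{sec:eq}

\subsection{Buyers' Cutoffs and Equilibria}

A strategy matters only through the probabilities $x$ and $y$ with which it accepts a Low and a High quality asset. Let $R(x)$ be the largest $y$ compatible with $x$. This is the ROC curve of $\E$, and I use the following standard consequences of the Neyman--Pearson lemma.

The function $R:[0,1]\to[0,1]$ is continuous, concave and weakly increasing. It satisfies $R(0)=P_H(\Lambda=\infty)$, $R(1)=1$, and $R(x)/x\uparrow\lbar$ as $x\downarrow0$. Either $R(x)>x$ on $(0,1)$, or $R$ is the identity and $\E$ is uninformative. Write $R'_+$ and $R'_-$ for its one-sided derivatives, with $R'_+(1):=0$ and $R'_-(0):=\infty$. For $\ell\in(0,\infty)$, a strategy maximises $y-\ell x$ if and only if it almost surely accepts when $\Lambda>\ell$ and rejects when $\Lambda<\ell$. Equivalently, $y=R(x)$ and $R'_+(x)\le\ell\le R'_-(x)$. Finally, $\tilde\E$ is Blackwell more informative than $\E$ if and only if $\tilde R\ge R$ (Blackwell, 1953).

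To generate the random order, give the buyers independent uniform arrival times on $[0,1]$. Under a profile $(x_j,y_j)_{j=1}^n$, buyer $i$ is visited by a Low and a High quality seller with probabilities
\[
\nu_{L,i}=\int_0^1\prod_{j\ne i}(1-tx_j)\,dt,\qquad \nu_{H,i}=\int_0^1\prod_{j\ne i}(1-ty_j)\,dt.
\]
Her payoff, as a share of $\Pi^f$, is $u_i=\nu_{H,i}\,y_i-\kappa\,\nu_{L,i}\,x_i$. So the profile is an equilibrium if and only if, for every $i$,
\begin{equation}\label{eq:br}
y_i=R(x_i)\quad\text{and}\quad R'_+(x_i)\le\ell_i\le R'_-(x_i),\qquad\text{where }\ell_i:=\kappa\,\nu_{L,i}/\nu_{H,i}.
\end{equation}
I call $\ell_i$ her \emph{cutoff}. Total surplus is
\[
W=\sum_i u_i=\Big[1-\prod_j(1-y_j)\Big]-\kappa\Big[1-\prod_j(1-x_j)\Big].
\]
A buyer can always reject, so $u_i\ge0$ and $W\ge0$ in any equilibrium.

\begin{defn}
The \emph{hazard ratio} of $\E$ at $x\in(0,1]$ is $\eta_\pm(x):=xR'_\pm(x)/R(x)$. The \emph{tail indices} of $\E$ are
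\[
\alo:=\liminf_{x\downarrow0}\eta_+(x),\qquad \ahi:=\limsup_{x\downarrow0}\eta_+(x).
\]
If they agree, I write $\alpha$ for their common value.
\end{defn}

When signals are real numbers ordered by likelihood ratio and have densities, $\eta$ is the hazard rate of the signal under $H$ divided by its hazard rate under $L$.

Concavity gives $xR'_-(x)\le R(x)-R(0)$, so $0\le\eta_+\le\eta_-\le1$. It also gives $\eta_-(x)=\lim_{z\uparrow x}\eta_+(z)$ and, for $x<1$, $\eta_+(x)=\lim_{z\downarrow x}\eta_-(z)$. Hence $\eta_-$ yields the same tail indices. Two cases are immediate:
\begin{equation}\label{eq:poles}
R(0)>0\ \Longrightarrow\ \alpha=0,\qquad\qquad \lbar<\infty\ \Longrightarrow\ \alpha=1.
\end{equation}
Every finite experiment falls under one of them.

\subsection{Total Surplus in Symmetric Equilibria}

I identify a symmetric profile $(x,R(x))$ with the number $x$. Define
\[
S_n(x):=\sum_{k=0}^{n-1}(1-x)^k,\qquad T_n(x):=xS_n(x)=1-(1-x)^n.
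\]
Surplus at $x$ is $W_n(x):=T_n(R(x))-\kappa T_n(x)$. By \eqref{eq:br}, $x$ is an equilibrium if and only if $K_n^+(x)\le\kappa\le K_n^-(x)$, where
\begin{equation}\label{eq:K}
K_n^\pm(x):=R'_\pm(x)\,\frac{S_n(R(x))}{S_n(x)}.\qquad\text{For }x>0,\quad K_n^\pm(x)=\eta_\pm(x)\,\frac{T_n(R(x))}{T_n(x)}.
\end{equation}
For $x<1$, let $q(x):=(1-R(x))/(1-x)$ be the likelihood ratio of a rejection. The first two parts of the next result extend Akkar's Propositions 1--3 to arbitrary experiments. The third links surplus to the hazard ratio.

\begin{prop}\label{prop:sym}
\leavevmode
\begin{enumerate}[itemsep=-2pt]
\item The most and least selective symmetric equilibria exist, and are
\[
\hat x_n=\min\{x:K_n^+(x)\le\kappa\},\qquad \check x_n=\max\{x:K_n^-(x)\ge\kappa\}.
\]
\item If $x<1$ and $R'_+(x)q(x)^{n-1}\le\kappa$, then $W_n$ is weakly decreasing on $[x,1]$. The hypothesis holds whenever $K_n^+(x)\le\kappa$. In particular, $\hat x_n$ is the best symmetric equilibrium, $\check x_n$ is the worst, and both yield at least $\max\{0,1-\kappa\}$.
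\item In a symmetric equilibrium $x>0$,
\begin{equation}\label{eq:rent}
T_n(R(x))\,[1-\eta_-(x)]\ \le\ W_n(x)\ \le\ T_n(R(x))\,[1-\eta_+(x)].
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
The function $K_n^+$ is right-continuous and vanishes at $1$, so the minimum exists. If $\hat x_n>0$, then $K_n^-(\hat x_n)=\lim_{z\uparrow\hat x_n}K_n^+(z)\ge\kappa$. So $\hat x_n$ is an equilibrium. The argument for $\check x_n$ is the mirror image.

The right derivative of $W_n$ at $z<1$ is $n(1-z)^{n-1}[R'_+(z)q(z)^{n-1}-\kappa]$. Both $R'_+$ and $q$ are weakly decreasing by concavity, which gives the first claim of part 2. Next, $S_n(R(x))/S_n(x)$ is a weighted average of $1,q(x),\dots,q(x)^{n-1}$, and $q(x)\le1$. So $K_n^+(x)\ge R'_+(x)q(x)^{n-1}$. The lower bound follows from $W_n(1)=1-\kappa$ and $W\ge0$.

For part 3, \eqref{eq:K} turns the equilibrium condition into $\eta_+(x)T_n(R(x))\le\kappa T_n(x)\le\eta_-(x)T_n(R(x))$.
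\end{proof}

I write $\hat W_n:=W_n(\hat x_n)$ and $\check W_n:=W_n(\check x_n)$. I write $\Wall_n$ for the supremum of surplus over \emph{all} equilibria with $n$ buyers.

\section{Efficiency with Many Buyers}\label{sec:more}

\subsection{The Large-Market Limit}

\begin{thm}\label{thm:large}
Let $\E$ be any experiment.
\begin{enumerate}[itemsep=-2pt]
\item $\displaystyle\limsup_{n\to\infty}\hat W_n=1-\min\{\alo,\kappa\}$. That is, the upper limit of total surplus is $\max\{\Pi^\emptyset,(1-\alo)\Pi^f\}$.
\item The sequence $\hat W_n$ converges if and only if $\alo=\ahi$ or $\alo\ge\kappa$.
\item If $\E$ is unbounded or $\rho\ge c$, parts 1 and 2 also hold with $\Wall_n$ in place of $\hat W_n$.
\end{enumerate}
\end{thm}

Inequality \eqref{eq:rent} gives the intuition. With an unbounded experiment, a High quality seller trades with probability tending to one. Buyers tighten their rule until the marginal signal breaks even. At that point their losses on Low quality assets are a share $\eta$ of their gains on High quality ones. If the tail index is below $\kappa$, this happens where a Low quality seller trades with probability about $\alpha/\kappa$. Otherwise he too trades with probability tending to one.

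The next result says when each benchmark is reached.

\begin{cor}\label{cor:full}
The following are equivalent:
\begin{enumerate}[label=(\roman*),itemsep=-2pt]
\item $\hat W_n\to1$;
\item $\Wall_n\to1$;
\item $\ahi=0$;
\item $\E$ is unbounded and $P_H(\Lambda>2\ell\mid\Lambda>\ell)\to1$ as $\ell\to\infty$.
\end{enumerate}
Moreover, $\hat W_n$ tends to the no-information benchmark if and only if $\alo\ge\min\{1,\kappa\}$.
\end{cor}

Condition (iv) says that the upper tail of the likelihood ratio is slowly varying. It is much stronger than unboundedness: signals that are very good must typically be far better still. Section \ref{sec:examples} shows that it can hold without any conclusive signal, and that it fails for Gaussian and exponential signals.

The worst equilibrium is governed by the other tail index, unless buyers can sustain a rule that stays lax as $n$ grows.

\begin{prop}\label{prop:worst}
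If $\eta_-(z)\ge\kappa$ for some $z\in(0,1]$, then $\check W_n\to1-\kappa$. Otherwise, $\liminf_n\check W_n=1-\ahi$.
\end{prop}

For finite experiments, Akkar also shows that $\hat W_n$ is eventually monotone. In general it need not even converge, by part 2 of Theorem \ref{thm:large}. The shape of the hazard ratio gives conditions that restore monotonicity, in one case from the first buyer on.

\begin{prop}\label{prop:direction}
\leavevmode
\begin{enumerate}[itemsep=-2pt]
\item If $\eta_+$ is weakly increasing on $(0,1)$, then $\hat W_{n+1}\ge\hat W_n$ for every $n\ge1$. If it is weakly increasing near $0$ and $\alpha<\min\{1,\kappa\}$, this holds for all large $n$.
\item Suppose there are $x^*\in(0,1)$ and $b>0$ such that $\eta_+\ge\kappa$ on $(0,x^*)$, and $\eta_+(x)\le\kappa-b(x-x^*)$ for all $x>x^*$ close to $x^*$. Then $\hat W_n-(1-\kappa)\sim\kappa(1-x^*)^n$, and $\hat W_n$ is eventually strictly decreasing.
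\end{enumerate}
\end{prop}

Akkar's Theorem 1 is the finite case of Theorem \ref{thm:large} and Proposition \ref{prop:direction}.\footnote{For a finite experiment $R$ is piecewise linear, and $\eta_+$ is weakly increasing between kinks. If $R(0)>0$, part 1 of Proposition \ref{prop:direction} applies. If $R(0)=0$ and $\kappa\le1$, either part 2 applies at a kink, or $\eta_+\ge\kappa$ on $(0,1)$ and $\hat W_n=1-\kappa$ for all $n$. If $R(0)=0$ and $\kappa>1$, then $\hat x_n$ eventually lies on the first linear piece, where $\eta=1$ and $\hat W_n=0$.}

\subsection{When Asymmetry Matters}

Part 3 of Theorem \ref{thm:large} leaves out bounded experiments with $\rho<c$. Symmetric surplus tends to zero there, but asymmetric surplus need not. For $k\ge1$, let
\[
B(k):=1-k+\sqrt{k^2-k}=\frac{\sqrt{k-1}}{\sqrt k+\sqrt{k-1}}<\frac12.
\]

\begin{thm}\label{thm:asym}
Let $\E$ be bounded and let $\rho<c$.
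\begin{enumerate}[itemsep=-2pt]
\item $\limsup_n\Wall_n\le B(\kappa)$. For each $\kappa>1$, some bounded binary experiment has $\Wall_n\to B(\kappa)$.
\item If $\lbar>\kappa$ and $P_L(\Lambda=\lbar)>0$, then $\Wall_n$ is eventually weakly increasing and has a strictly positive limit.
\end{enumerate}
\end{thm}

Part 2 covers every bounded finite experiment with $\lbar>\kappa$. If $\lbar\le\kappa$, no trade is ever profitable: in equilibrium $\nu_{H,i}\le\nu_{L,i}$, so $u_i\le\nu_{L,i}(y_i-\kappa x_i)\le0$.

A buyer is not adversely selected by her own rejections, but everybody else is. An active buyer can therefore earn a strictly positive payoff while an identical outsider prefers to stay out. The active buyers then face the same competition however large $n$ is. This requires that an outsider be willing to reject even her best signal, which is impossible if signals are unbounded or the prior strictly favours trade.

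\section{Efficiency with Better Information}\label{sec:better}

\subsection{Comparing Arbitrary Experiments}

In this section $\E$ and $\tilde\E$ are any two experiments, and a tilde marks objects that belong to the second. Say that $\tilde\E$ \emph{outperforms} $\E$ at $(n,\rho,c)$ if every symmetric equilibrium under $\tilde\E$ yields at least as much surplus as every symmetric equilibrium under $\E$. For $n=1$, outperforming at all $(\rho,c)$ is Blackwell dominance.

\begin{thm}\label{thm:order}
The following are equivalent:
\begin{enumerate}[label=(\roman*),itemsep=-2pt]
\item $\tilde\E$ outperforms $\E$ at every $(n,\rho,c)$.
\item For every $(\rho,c)$, $\tilde\E$ outperforms $\E$ at infinitely many $n$.
\item $\tilde\eta_-(z)\le\eta_+(x)$ whenever $0<x<z\le1$.
\end{enumerate}
\end{thm}

Condition (iii) says that some weakly decreasing function lies above the new hazard ratio and below the old one. The new experiment can move buyers in two directions. If it makes them accept Low quality less often, surplus rises by Proposition \ref{prop:sym}. If it makes them accept Low quality more often, they also buy more High quality assets. Condition (iii) then ensures that they keep a larger share of the gains from those assets.

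\begin{cor}\label{cor:order}
\leavevmode
\begin{enumerate}[itemsep=-2pt]
\item All symmetric equilibria yield the same surplus at every $(n,\rho,c)$ if and only if $\eta_+$ is weakly decreasing.
\item If either experiment has a weakly decreasing hazard ratio, the conditions of Theorem \ref{thm:order} hold if and only if $\tilde R/R$ is weakly decreasing.
\end{enumerate}
\end{cor}

\begin{proof}
For part 1, take $\tilde\E=\E$ in Theorem \ref{thm:order}. For part 2, letting $z\downarrow x$ in (iii) gives $\tilde\eta_+\le\eta_+$. If either function is weakly decreasing, this inequality implies (iii) in turn. It is equivalent to $\tilde R/R$ being weakly decreasing, because
\begin{equation}\label{eq:logR}
\log R(x)=-\int_x^1\eta_+(u)\,\frac{du}{u}.\qedhere
\end{equation}
\end{proof}

Blackwell dominance asks only that $\tilde R/R\ge1$. The market asks, in this class, that the ratio be monotone. The weaker requirement does suffice in the limit, provided both experiments have a tail index. By \eqref{eq:logR}, $\alpha=\lim_{x\downarrow0}\log R(x)/\log x$, so $\tilde R\ge R$ implies $\tilde\alpha\le\alpha$. For such experiments, any harm that better information does to the best symmetric equilibrium vanishes as $n\to\infty$.

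\subsection{Overrides in a Fixed Market}

The same tools extend Akkar's Theorem 3 beyond finite experiments and local spreads.

\begin{prop}\label{prop:override}
Fix $(n,\rho,c)$. Compare the most selective symmetric equilibria under $\E$ and $\tilde\E$, or else the least selective ones. Let $x<1$ be the one under $\E$.
\begin{enumerate}[itemsep=-2pt]
\item If $\tilde R'_+\le R'_+$ on $[x,1)$, surplus is weakly higher under $\tilde\E$.
\item If $\tilde R=R$ on $[0,x]$ and $\tilde R'_+(x)q(x)^{n-1}\le\kappa$, surplus is weakly lower under $\tilde\E$.
\end{enumerate}
\end{prop}

A local spread replaces one linear piece of $R$ by two. Akkar's negative overrides therefore fall under part 1, and the positive overrides for which adverse selection is not irrelevant fall under part 2. Part 1 also covers \emph{any} extra information given to a buyer who would have accepted. Such information leaves the rejected signals intact, so for $z\ge x$ a $P_L$-mass of at least $1-z$ still has likelihood ratio at most $R'_+(z)$.

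\section{Restoring Efficiency by Coarsening Information}\label{sec:reg}

Suppose, as in Section 6 of Akkar (2025), that a regulator who knows $n$ can replace $\E$ by a garbling. The condition of Wilson and Milgrom then reappears.

\begin{prop}\label{prop:reg}
There are garblings of $\E$, one for each $n$, with equilibria whose surplus tends to $\Pi^f$ if and only if $\E$ is unbounded. In that case binary garblings and symmetric equilibria suffice.
\end{prop}

\begin{proof}
Let $\E$ be unbounded. Choose $x_n$ with $n^2x_nR(x_n)=1$, and put $y_n=R(x_n)$. Then $x_n\to0$, so $nx_n=\sqrt{x_n/y_n}\to0$ and $ny_n\to\infty$. Tell each buyer only whether the strategy $(x_n,y_n)$ would accept. For this binary experiment and large $n$,
\[
K_n^+(x_n)\le\frac{S_n(y_n)}{S_n(x_n)}\le\frac1{ny_n(1-nx_n)}\to0,\qquad K_n^-(x_n)=\frac{T_n(y_n)}{T_n(x_n)}\to\infty.
\]
So following the recommendation is eventually an equilibrium, and $W_n(x_n)\to1$.

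If $\E$ is bounded, any profile under any garbling has $y_i\le\lbar x_i$. With $X=\sum_ix_i$, this gives $W\le\min\{\lbar X,\ 1-\kappa(1-e^{-X})\}$, which is bounded away from $1$.
\end{proof}

So whenever $\E$ is unbounded and $\alo>0$, the large market holds enough information for full efficiency but fails to use it.

\section{Supplemental Appendix}\label{sec:examples}

\paragraph{Exponential signals.} Let the signal be exponential with rate $1$ under $L$ and rate $\alpha\in(0,1)$ under $H$. Then $R(x)=x^\alpha$ and $\eta\equiv\alpha$. Surplus is the same in all symmetric equilibria, is weakly increasing in $n$, and tends to $\max\{\Pi^\emptyset,(1-\alpha)\Pi^f\}$. Every value strictly between the benchmarks arises in this way.

\paragraph{Gaussian signals.} Let the signal be $N(0,1)$ under $L$ and $N(\mu,1)$ under $H$, with $\mu>0$. The rule that accepts above $s$ has hazard ratio $M(s)/M(s-\mu)$, where $M(s)=\int_0^\infty e^{-st-t^2/2}\,dt$ is the Mills ratio. Since $M(s)\sim1/s$ as $s\to\infty$, we have $\alpha=1$. So surplus tends to $\Pi^\emptyset$ along every sequence of equilibria, however large $\mu$ is.

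The function $M$ is decreasing and log-convex. Hence the hazard ratio is decreasing in both $x$ and $\mu$. By Corollary \ref{cor:order}, a larger $\mu$ weakly raises symmetric equilibrium surplus in every market.

\paragraph{Efficiency without a conclusive signal.} Let the signal be uniform on $(0,1)$ under $L$, and have the concave distribution function $R(x)=2/(2-\log x)$ under $H$. Every likelihood ratio is finite, and $\eta(x)=1/(2-\log x)$. So $\hat W_n$ is weakly increasing and tends to $1$.

\paragraph{No limit.} Let $P_L(k)=\frac34\,4^{-k}$ and $P_H(k)=\frac12\,2^{-k}$ for $k=0,1,2,\dots$ The kinks of $R$ are at $(4^{-k},2^{-k})$ for $k\ge1$, and between kinks $\eta$ rises from $1/3$ to $2/3$. So $\alo=1/3$ and $\ahi=2/3$. For $\kappa>1/3$, the sequence $\hat W_n$ does not converge, and so is not eventually monotone.

\paragraph{An asymmetric equilibrium.} Take the numerical example in Section 8 of Akkar (2025). There $\rho=0.5$ and $c=0.6$, so $\kappa=1.5$. The good signal has probability $0.8$ under $H$ and $0.2$ under $L$. Symmetric surplus is zero for large $n$.

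Now let four buyers accept on the good signal only, and let all others always reject. Each active buyer earns a quarter of $T_4(0.8)-1.5\,T_4(0.2)=0.1128$. An outsider who copied them would earn a fifth of $T_5(0.8)-1.5\,T_5(0.2)=-0.0088$. Accepting on the bad signal is unprofitable for everyone, since all cutoffs are at least $\kappa$. So this is an equilibrium for every $n\ge4$, with surplus $0.1128\,\Pi^f$.

\section{Proof Appendix}\label{sec:proofs}

\subsection{Notation}

Let $\phi(Z):=\int_0^1e^{-tZ}\,dt$, so that $Z\phi(Z)=1-e^{-Z}$. Let $h_\pm:=R'_\pm/R$ wherever $R>0$. Both functions $h_\pm$ are weakly decreasing, and $\eta_\pm(x)=xh_\pm(x)$ for $x>0$. For a profile with $n$ buyers, write
\[
X_n=\sum_ix_i,\qquad Y_n=\sum_iy_i,\qquad \bar x_n=X_n/n,\qquad \bar y_n=Y_n/n.
\]
A \emph{sequence of equilibria} is indexed by any infinite set of market sizes $n$.

\subsection{Auxiliary Results}

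\begin{lem}\label{lem:visit}
Let $z_1,\dots,z_n\in[0,1]$ have sum $Z$ and maximum $m$, and let $\nu_i=\int_0^1\prod_{j\ne i}(1-tz_j)\,dt$. Then
\[
\nu_i\ge\frac1{Z+1},\qquad \nu_i\le\frac1{Z-1}\ \text{ if }Z>1,\qquad (1-m)\phi(Z)\le\nu_i\le e^m\phi(Z).
\]
In particular, $\nu_i/\phi(Z)\to1$ uniformly in $i$ if $Z\to\infty$ or $m\to0$.
\end{lem}

\begin{proof}
For $t,z\in[0,1]$ we have $(1-t)^z\le1-tz\le e^{-tz}$. So $1/(Z+1)\le\nu_i\le\phi(Z-z_i)$, which gives the first bound and both upper bounds. If $m<1$, then $1-tz_j\ge e^{-tz_j/(1-m)}$. Hence $\nu_i\ge\phi(Z/(1-m))\ge(1-m)\phi(Z)$.
\end{proof}

The next lemma shows that, with an unbounded experiment, the average strategy in any equilibrium of a large market is close to being a symmetric equilibrium.

\begin{lem}\label{lem:unb}
Let $\E$ be unbounded. Take a sequence of equilibria, and put $a_n:=\kappa(1-e^{-X_n})$. Then surplus equals $1-a_n+o(1)$, and
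\begin{equation}\label{eq:approx}
h_+(\bar x_n)\le(1+o(1))\,\kappa n\,\phi(X_n),\qquad h_-(\bar x_n)\ge(1-o(1))\,\kappa n\,\phi(X_n).
\end{equation}
Moreover, every limit point $a$ of $(a_n)$ satisfies $a\le\kappa$ and at least one of the following:
\begin{enumerate}[label=(\alph*),itemsep=-2pt]
\item $\alo\le a\le\ahi$;
\item $a=\kappa$, and $\eta_-(z)\ge\kappa$ for some $z\in(0,1]$.
\end{enumerate}
\end{lem}

\begin{proof}
\textit{Step 1: $Y_n\to\infty$.} Suppose $Y_n\le C$ along a subsequence. By Lemma \ref{lem:visit}, every cutoff is at most $\kappa(C+1)$. Hence $Y_n\ge nP_H(\Lambda>\kappa(C+1))$, which diverges because $\E$ is unbounded. This is a contradiction. It follows that $\nu_{H,i}=(1+o(1))/Y_n$ uniformly in $i$, and that a High quality seller trades with probability tending to one.

\textit{Step 2: $\nu_{L,i}=(1+o(1))\phi(X_n)$ uniformly in $i$.} It suffices to show this along subsequences on which $X_n$ either diverges or is bounded. In the first case, Lemma \ref{lem:visit} applies directly. If $X_n\le C$, then $\min_i\ell_i\ge\kappa(Y_n-1)/(C+1)\to\infty$. Since $u_i\ge0$, we have $\ell_ix_i\le y_i\le1$. So $\max_ix_i\to0$, and Lemma \ref{lem:visit} applies again.

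A Low quality seller therefore trades with probability $\sum_i\nu_{L,i}x_i=(1+o(1))(1-e^{-X_n})$. This gives the formula for surplus.

\textit{Step 3: proof of \eqref{eq:approx}.} Put $\ell:=\kappa Y_n\phi(X_n)$. By Steps 1 and 2, $\delta:=\max_i|\ell_i/\ell-1|\to0$. Some buyer has $x_i\le\bar x_n$ and some buyer has $x_i\ge\bar x_n$. So \eqref{eq:br} gives
\[
R'_+(\bar x_n)\le(1+\delta)\ell,\qquad R'_-(\bar x_n)\ge(1-\delta)\ell.
\]
By Jensen's inequality, $R(\bar x_n)\ge\bar y_n$. For a bound in the other direction, average the inequalities $R(\bar x_n)\le y_i+\ell_i(\bar x_n-x_i)$ over $i$:
\[
R(\bar x_n)\le\bar y_n+\frac1n\sum_i(\ell_i-\ell)(\bar x_n-x_i)\le\bar y_n+2\delta\ell\,\bar x_n\le(1+2\delta\kappa)\,\bar y_n.
\]
The last step uses $\ell\bar x_n=\kappa\bar y_n(1-e^{-X_n})$. Since $\ell/\bar y_n=\kappa n\phi(X_n)$, we obtain \eqref{eq:approx}.

\textit{Step 4: limit points.} Pass to a subsequence with $a_n\to a$ and $\bar x_n\to z$. Clearly $a\le\kappa$. If $\bar x_n=0$ infinitely often, then $a=0$, and $R(0)>0$ by Step 1. Then (a) holds by \eqref{eq:poles}. Otherwise, multiply \eqref{eq:approx} by $\bar x_n$ to get
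\[
\eta_+(\bar x_n)\le a+o(1),\qquad \eta_-(\bar x_n)\ge a-o(1).
\]
If $z=0$, this gives (a). If $z>0$, then $X_n\to\infty$ and $a=\kappa$. Since $\eta_-$ is upper semicontinuous, (b) follows.
\end{proof}

The last two lemmas deal with bounded experiments.

\begin{lem}\label{lem:convex}
Let $F:[0,1]\to[0,1]$ be convex, weakly decreasing and continuously differentiable, with $F(0)=1$. Let $\beta\in(0,1]$, and suppose that $\int_0^1F\le k\int_0^\beta F$. Then $k\ge1$ and
\[
1-F(1)-k\,[1-F(\beta)]\le B(k).
\]
\end{lem}

\begin{proof}
That $k\ge1$ is immediate. Write $b=F(\beta)$, $p=F(1)$ and $m=-F'(\beta)$. By convexity, $|F'|\ge m$ on $[0,\beta]$ and $|F'|\le m$ on $[\beta,1]$. Therefore
\[
b^2-p^2=\int_\beta^12F|F'|\le2m\int_\beta^1F\le2m(k-1)\int_0^\beta F\le(k-1)\int_0^\beta2F|F'|=(k-1)(1-b^2).
\]
This rearranges to $(kb)^2\le k^2-k+kp^2$. Since $(k-1)p\le2\sqrt{k^2-k}$, the right side is at most $(p+\sqrt{k^2-k})^2$. So $kb-p\le\sqrt{k^2-k}$, which is the claim.
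\end{proof}

\begin{lem}\label{lem:bdd}
Let $\E$ be bounded, and let $w$ be a limit point of surplus along a sequence of equilibria. If $\kappa\le1$, then $w=1-\kappa$. If $\kappa>1$, then $w\le B(\kappa)$.
\end{lem}

\begin{proof}
In each equilibrium, let $i$ be a buyer with the smallest $x_i$. Pass to a subsequence along which surplus tends to $w$ and $x_i$ converges. If the limit of $x_i$ is positive, both qualities trade with probability tending to one. Then $w=1-\kappa$, which is consistent with both claims.

Suppose instead that $x_i\to0$. Put $\beta=1/\lbar$ and $F(t)=\prod_{j\ne i}(1-ty_j)$. This function is convex and weakly decreasing on $[0,1]$. Since $x_j\ge\beta y_j$,
\[
\nu_{H,i}=\int_0^1F,\qquad \nu_{L,i}\le\int_0^1F(\beta t)\,dt=\lbar\int_0^\beta F.
\]
The condition $R'_+(x_i)\le\ell_i$ therefore gives $\int_0^1F\le k_n\int_0^\beta F$, where $k_n:=\kappa\lbar/R'_+(x_i)$. Here $k_n\ge\kappa$ and $k_n\to\kappa$. By Lemma \ref{lem:convex}, $k_n\ge1$, so $\kappa\ge1$.

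A High quality seller trades with probability at most $y_i+1-F(1)$. A Low quality seller trades with probability at least $1-F(\beta)$. Hence
\[
W\le y_i+1-F(1)-\kappa[1-F(\beta)]\le y_i+(k_n-\kappa)+B(k_n)\ \longrightarrow\ B(\kappa).
\]
If $\kappa=1$, then $B(\kappa)=0$ and $w\ge0$, so $w=0=1-\kappa$.
\end{proof}

\subsection{Proofs of the Results in the Text}

\begin{proof}[Proof of Theorem \ref{thm:large}]
\textbf{Case 1: $\E$ is bounded.} Here $\alo=\ahi=1$, so the claim is that surplus converges to $\max\{0,1-\kappa\}$. For $\kappa\le1$, Lemma \ref{lem:bdd} shows this for every sequence of equilibria. For $\kappa>1$, only symmetric equilibria are at issue. Since $\hat W_n\ge0$, we have $T_n(\hat x_n)\le1/\kappa$, so $\hat x_n\to0$. If $\hat x_n=0$, then $\hat W_n=0$. Otherwise \eqref{eq:rent} gives $\hat W_n\le1-\eta_+(\hat x_n)$, which tends to zero.

\textbf{Case 2: $\E$ is unbounded.} By Lemma \ref{lem:unb}, every limit point of surplus, along any sequence of equilibria, lies in $[1-\kappa,\ 1-\min\{\alo,\kappa\}]$. If $\alo\ge\kappa$, this proves all three parts. So let $\alo<\kappa$.

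\textit{Step 1: the upper bound is attained.} Fix $\lambda>0$ with $\kappa(1-e^{-\lambda})>\alo$. Choose $z_k\to0$ with $\eta_+(z_k)\to\alo$, and put $n_k=\lceil\lambda/z_k\rceil$. Then
\begin{equation}\label{eq:poisson}
T_{n_k}(z_k)\to1-e^{-\lambda},\qquad T_{n_k}(R(z_k))\to1,
\end{equation}
the latter because $R(z_k)/z_k\to\infty$. By \eqref{eq:K}, $K^+_{n_k}(z_k)\to\alo/(1-e^{-\lambda})<\kappa$. So $\hat x_{n_k}\le z_k$ for large $k$, and Proposition \ref{prop:sym} gives
\[
\hat W_{n_k}\ge W_{n_k}(z_k)\ \longrightarrow\ 1-\kappa(1-e^{-\lambda}).
\]
Letting $\kappa(1-e^{-\lambda})\downarrow\alo$ yields $\limsup\hat W_n=\limsup\Wall_n=1-\alo$.

If $\alo=\ahi$, we may take $z_k=\lambda/k$, so that $n_k=k$. Both sequences then converge.

\textit{Step 2: convergence implies $\alo=\ahi$.} Suppose that $\hat W_n$ or $\Wall_n$ converges. Then there are equilibria, one for \emph{each} $n$, whose surplus tends to $1-\alo$. By Lemma \ref{lem:unb}, $X_n\to\lambda^*$, where $\lambda^*<\infty$ solves $\kappa(1-e^{-\lambda^*})=\alo$.

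Fix $\lambda>\lambda^*$. For small $x>0$, let $n$ satisfy $\lambda/n\le x<\lambda/(n-1)$. Then $x\ge\bar x_n$, so \eqref{eq:approx} gives
\[
\eta_+(x)=xh_+(x)\le\frac{\lambda}{n-1}\,h_+(\bar x_n)\le(1+o(1))\,\kappa\lambda\,\phi(\lambda^*)\qquad\text{as }x\downarrow0.
\]
Letting $\lambda\downarrow\lambda^*$ yields $\ahi\le\kappa\lambda^*\phi(\lambda^*)=\alo$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:full}]
The last claim and the equivalence of (i) and (iii) follow from parts 1 and 2 of Theorem \ref{thm:large}. The equivalence of (ii) and (iii) follows from part 3, except when $\E$ is bounded and $\kappa>1$. In that case both fail, by Lemma \ref{lem:bdd} and \eqref{eq:poles}.

It remains to compare (iii) and (iv). Both fail if $\E$ is bounded, and both hold if $R(0)>0$. Otherwise, $x(\ell):=P_L(\Lambda>\ell)$ is positive and tends to zero, and $R(x(\ell))=P_H(\Lambda>\ell)$. Let
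\[
\zeta(\ell):=\frac{\ell\,x(\ell)}{R(x(\ell))}=\mathbb E_H\left[\ell/\Lambda\mid\Lambda>\ell\right].
\]
Since $x(\ell)$ maximises $R(x)-\ell x$, we have $\zeta(\ell)\le\eta_-(x(\ell))$. Conversely, given a small $z>0$, put $\ell=R'_-(z)/2$, which tends to infinity as $z\downarrow0$. Then $x(\ell)\ge z$. As $x/R(x)$ is weakly increasing, $\eta_-(z)\le2\zeta(\ell)$. So $\ahi=0$ if and only if $\zeta(\ell)\to0$. This is equivalent to (iv), because for every $k\ge1$,
\[
\tfrac12P_H(\Lambda\le2\ell\mid\Lambda>\ell)\ \le\ \zeta(\ell)\ \le\ P_H(\Lambda\le2^k\ell\mid\Lambda>\ell)+2^{-k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:worst}]
If $\eta_-(z)\ge\kappa$, then $K_n^-(z)\ge\kappa$ for all $n$, by \eqref{eq:K}. So $\check x_n\ge z$ and $\check W_n\to1-\kappa$.

Now let $\eta_-<\kappa$ everywhere, so that $\ahi\le\kappa$. If $\E$ is bounded, then $\ahi=1$, and $0\le\check W_n\le\hat W_n\to0$. If $\E$ is unbounded, alternative (b) of Lemma \ref{lem:unb} is excluded, so $\liminf\check W_n\ge1-\ahi$. This suffices if $\ahi=0$.

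Otherwise, fix $\lambda>0$ with $\kappa(1-e^{-\lambda})<\ahi$. Choose $z_k\to0$ with $\eta_-(z_k)\to\ahi$, and put $n_k=\lceil\lambda/z_k\rceil$. Then \eqref{eq:poisson} holds, so $K^-_{n_k}(z_k)>\kappa$ and $\check x_{n_k}\ge z_k$ for large $k$. Thus $\check W_{n_k}\le1-\kappa T_{n_k}(z_k)\to1-\kappa(1-e^{-\lambda})$. Let $\kappa(1-e^{-\lambda})\uparrow\ahi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:direction}]
\textbf{Part 1.} If $R(0)=1$, then $\hat W_n=1$ for all $n$. So let $R(0)<1$. Let $I=(0,1)$ under the first hypothesis, and let $I$ be a sufficiently short interval $(0,\delta)$ under the second.

We have $R<1$ on $I$. Under the second hypothesis this follows from continuity. Under the first, $R(x)=1$ would force $\eta_+=0$ on $(0,x]$, and hence $R(0)=1$. Under the second hypothesis we also have $\hat x_n\to0$, because $K_n^+(z)\to\eta_+(z)<\kappa$ for each small $z>0$.

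\textit{Step 1: $m(x):=\log(1-R(x))/\log(1-x)$ is weakly decreasing on $I$.} Let $g(u):=-\log u/(1-u)$, which is positive and decreasing on $(0,1)$, with $g(1-)=1$. Writing $y=R(x)$, we have almost everywhere
\begin{equation}\label{eq:m}
\frac{xm'(x)}{m(x)}=\frac{\eta_+(x)}{(1-y)g(1-y)}-\frac1{(1-x)g(1-x)}.
\end{equation}
As $x\downarrow0$, this tends to $\alpha-1$; recall that $\alpha=0$ if $R(0)>0$. That settles the claim under the second hypothesis. Under the first, \eqref{eq:logR} gives
\[
\eta_+(x)\le\frac{\log y}{\log x}=\frac{(1-y)g(y)}{(1-x)g(x)}.
\]
So \eqref{eq:m} is at most
\[
\frac1{(1-x)g(x)}\left[\frac{g(y)}{g(1-y)}-\frac{g(x)}{g(1-x)}\right].
\]
This is nonpositive, since $y\ge x$ and $g(u)/g(1-u)$ is decreasing.

\textit{Step 2: comparing $n$ and $n+1$.} Write $x=\hat x_n$ and $x'=\hat x_{n+1}$. The weighted average in the proof of Proposition \ref{prop:sym} weakly falls when the term $q^n$ is added. So $K_{n+1}^+\le K_n^+$, and $x'\le x$. If $x=1$, then $\hat W_n=1-\kappa\le\hat W_{n+1}$. If $x=0$, then $\hat W_n=T_n(R(0))\le T_{n+1}(R(0))=\hat W_{n+1}$.

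Now let $x\in I$, and define $z\in(0,x)$ by $T_{n+1}(z)=T_n(x)$. By Step 1,
\[
(1-R(z))^{n+1}=(1-x)^{n\,m(z)}\le(1-x)^{n\,m(x)}=(1-R(x))^n,
\]
so $T_{n+1}(R(z))\ge T_n(R(x))$. If $x'\le z$, Proposition \ref{prop:sym} gives $\hat W_{n+1}\ge W_{n+1}(z)\ge W_n(x)$. If $x'>z$, then $T_{n+1}(R(x'))\ge T_n(R(x))$, and $\eta_-(x')\le\eta_+(x)$ because $\eta_+$ is weakly increasing on $I$. So \eqref{eq:rent} gives $\hat W_{n+1}\ge\hat W_n$.

\textbf{Part 2.} The hypotheses imply that $\kappa\le1$, that $R(0)=0$, and that $\E$ is informative. So $K_n^+(0)=R'_+(0)>1\ge\kappa$, and $K_n^+>\eta_+\ge\kappa$ on $(0,x^*)$. Hence $\hat x_n\ge x^*$. For large $n$,
\[
K_n^+(x^*+n^{-2})\le\frac{\kappa-bn^{-2}}{1-(1-x^*)^n}<\kappa,
\]
so $\hat x_n\le x^*+n^{-2}$. Since $R(x^*)>x^*$,
\[
\hat W_n-(1-\kappa)=\kappa(1-\hat x_n)^n-(1-R(\hat x_n))^n\sim\kappa(1-x^*)^n.
\]
Consecutive terms of this eventually positive sequence have a ratio tending to $1-x^*<1$.
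\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asym}]
\textbf{Part 1.} The bound is Lemma \ref{lem:bdd}. To attain it, put $a=1-\sqrt{1-1/\kappa}$, so that $\kappa a(2-a)=1$. Let the good signal have probability $1$ under $H$ and $a$ under $L$. Then $R(x)=\min\{1,x/a\}$.

Let one buyer accept on the good signal only, and let all others always reject. The active buyer's cutoff is $\kappa$, which lies in $(0,1/a)$. Every other buyer has $\nu_{H,i}=1/2$ and $\nu_{L,i}=1-a/2$, so her cutoff is $\kappa(2-a)=1/a=R'_+(0)$. By \eqref{eq:br}, this is an equilibrium for every $n$. Its surplus is $1-\kappa a=B(\kappa)$.

\textbf{Part 2.} Put $a=P_L(\Lambda=\lbar)$, so that $R(x)=\lbar x$ on $[0,a]$. Choose $N$ with $\kappa T_N(a)>1$.

\textit{Step 1: $\Wall_n>0$ for every $n$.} Define
\[
V:=\int_0^1\Big\{\Big[1-\prod_j(1-ty_j)\Big]-\kappa\Big[1-\prod_j(1-tx_j)\Big]\Big\}\,\frac{dt}t.
\]
For each $i$, $V$ equals $u_i$ plus a term that does not depend on $(x_i,y_i)$. The compact set $A=\{(0,0)\}\cup\{(x,R(x)):a\le x\le1\}$ contains a best response to every cutoff. So every maximiser of $V$ over $A^n$ is an equilibrium.

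Call a buyer active if her strategy is not $(0,0)$, and take a maximiser with the fewest active buyers. It has at least one, because a single buyer using $(a,\lbar a)$ already gives $V=a(\lbar-\kappa)>0$. Each active buyer has $u_i>0$, since otherwise switching her to $(0,0)$ would not lower $V$. So surplus is strictly positive.

\textit{Step 2: for $n\ge N$, an equilibrium remains one after adding a buyer who always rejects.} The newcomer leaves the other buyers' cutoffs unchanged. It suffices to show that her own cutoff is at least $\lbar$.

Since $W\ge0$ and $n\ge N$, some incumbent $i$ has $x_i<a$. For her, $y_i=\lbar x_i$ and $\ell_i\ge\lbar$. Put
\[
F(t)=\prod_{j\ne i}(1-ty_j),\qquad G(t)=\prod_{j\ne i}(1-tx_j).
\]
Let $\tau_F$ and $\tau_G$ be the means of the densities on $[0,1]$ proportional to $F$ and $G$. The newcomer's cutoff is
\[
\kappa\,\frac{\int_0^1G(t)(1-tx_i)\,dt}{\int_0^1F(t)(1-ty_i)\,dt}=\ell_i\,\frac{1-x_i\tau_G}{1-x_i\lbar\,\tau_F}.
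\]
So it is enough to show that $\tau_G\le\lbar\,\tau_F$.

Now $\lbar\,\tau_F$ is the mean of the density on $[0,\lbar]$ proportional to $F(t/\lbar)$. Extend $G$ by zero beyond $1$. Since $x_j\ge y_j/\lbar$ for each $j$, the ratio $G(t)/F(t/\lbar)$ is weakly decreasing on $[0,\lbar)$. The two densities are thus ordered by likelihood ratio, and so are ordered by their means, as required.

By Step 2, $\Wall_n$ is weakly increasing from $N$ on. By Step 1, its limit is strictly positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
Clearly (i) implies (ii).

\textit{(iii) implies (i).} Letting $z\downarrow x$ gives $\tilde\eta_+\le\eta_+$, so $\tilde R\ge R$ by \eqref{eq:logR}. Let $x$ and $\tilde x$ be symmetric equilibria under $\E$ and $\tilde\E$. If $\tilde x\le x$, Proposition \ref{prop:sym} gives $\tilde W_n(\tilde x)\ge\tilde W_n(x)\ge W_n(x)$. If $\tilde x>x>0$, then \eqref{eq:rent} and (iii) give
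\[
\tilde W_n(\tilde x)\ge T_n(\tilde R(\tilde x))\,[1-\tilde\eta_-(\tilde x)]\ge T_n(R(x))\,[1-\eta_+(x)]\ge W_n(x).
\]
Finally, let $\tilde x>x=0$, so that $W_n(x)=T_n(R(0))$. If $R(0)=0$, there is nothing to prove. If $R(0)>0$, then \eqref{eq:poles} and (iii) force $\tilde\eta_-(\tilde x)=0$. Then \eqref{eq:rent} gives $\tilde W_n(\tilde x)\ge T_n(\tilde R(\tilde x))\ge T_n(R(0))$.

\textit{(ii) implies (iii).} Suppose that $\eta_+(x)<\tilde\eta_-(z)$ for some $0<x<z\le1$. Choose $(\rho,c)$ so that $\kappa$ lies strictly between these two numbers. Since $\eta_+(x)<1$, the experiment $\E$ is informative, and $R(x)>x$.

By \eqref{eq:K}, $K_n^+(x)\to\eta_+(x)<\kappa$. So for all large $n$ we have $\hat x_n\le x$, and
\[
\hat W_n\ge W_n(x)=1-\kappa+\kappa(1-x)^n-(1-R(x))^n.
\]
Also $\tilde K_n^-(z)\ge\tilde\eta_-(z)>\kappa$ for all $n$. So $\tilde\E$ has a symmetric equilibrium $\tilde x\ge z$, whose surplus is at most $1-\kappa+\kappa(1-z)^n$. Both $z$ and $R(x)$ exceed $x$, so this is strictly less than $\hat W_n$ for all large $n$. Hence (ii) fails.
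\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:override}]
Let $\tilde x$ be the corresponding equilibrium under $\tilde\E$.

For part 1, integrating down from $1$ gives $\tilde R\ge R$ on $[x,1]$. As $S_n$ is weakly decreasing, $\tilde K_n^+(x)\le K_n^+(x)$, and $\tilde K_n^-\le K_n^-$ on $(x,1]$. By part 1 of Proposition \ref{prop:sym}, $\tilde x\le x$ under either selection. Then $\tilde W_n(\tilde x)\ge\tilde W_n(x)\ge W_n(x)$.

For part 2, $\tilde K_n^+=K_n^+$ on $[0,x)$ and $\tilde K_n^-(x)=K_n^-(x)$. So $\tilde x\ge x$ under either selection. By part 2 of Proposition \ref{prop:sym}, $\tilde W_n$ is weakly decreasing on $[x,1]$. Hence $\tilde W_n(\tilde x)\le\tilde W_n(x)=W_n(x)$.
\end{proof}

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Akkar, D. C. (2025). ``The (Mis)use of Information in Decentralised Markets''. arXiv:2506.06848.
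\item Axelson, U. and I. Makarov (2026). ``Sequential Credit Markets''. \emph{Journal of Financial Economics} 176, 104216.
\item Blackwell, D. (1953). ``Equivalent Comparisons of Experiments''. \emph{Annals of Mathematical Statistics} 24, 265--272.
\item Cavounidis, C. (2022). ``Chunky Information and Adverse Selection''. Working paper, University of Warwick.
\item Di Tillio, A., M. Ottaviani and P. N. S\o rensen (2021). ``Strategic Sample Selection''. \emph{Econometrica} 89, 911--953.
\item Di Tillio, A., M. Ottaviani and P. N. S\o rensen (2026). ``Information Comparison of Order Statistics, with Applications to Auctions and Voting''. arXiv:2607.10435.
\item Hart, S. and A. Mas-Colell (1989). ``Potential, Value, and Consistency''. \emph{Econometrica} 57, 589--614.
\item Herrera, H. and J. H\"orner (2013). ``Biased Social Learning''. \emph{Games and Economic Behavior} 80, 131--146.
\item Lauermann, S. and A. Wolinsky (2016). ``Search with Adverse Selection''. \emph{Econometrica} 84, 243--315.
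\item Milgrom, P. (1979). ``A Convergence Theorem for Competitive Bidding with Differential Information''. \emph{Econometrica} 47, 679--688.
\item Monderer, D. and L. S. Shapley (1996). ``Potential Games''. \emph{Games and Economic Behavior} 14, 124--143.
\item Wilson, R. (1977). ``A Bidding Model of Perfect Competition''. \emph{Review of Economic Studies} 44, 511--518.
\item Zhu, H. (2012). ``Finding a Good Price in Opaque Over-the-Counter Markets''. \emph{Review of Financial Studies} 25, 1255--1285.
\end{list}

\end{document}
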